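\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\m}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\varrho}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dm}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[$p(x)$-harmonic maps into arbitrary targets]{Boundary regularity for $p(x)$-harmonic maps into arbitrary compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
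\subjclass[2020]{35J60, 49N60, 58E20}
\keywords{Boundary regularity, manifold constrained problems, variable exponent}

\begin{document}

\begin{abstract}
Minimizing $p(x)$-harmonic maps with H\"older exponent and arbitrary compact target are regular at every boundary point where the exponent is not an integer. At integer values a topological assumption suffices, and without it even partial regularity can fail.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
In this paper we prove full boundary regularity, and exhibit an obstruction to it, for solutions of the constrained Dirichlet problem
\begin{equation}\label{cvp}
\min\left\{\int_{\Omega}k(x)|Dw|^{p(x)}\dx\ \colon\ w\in W^{1,p(\cdot)}(\Omega,\m),\ \ w=g\ \text{on }\partial\Omega\right\}.
\end{equation}
Here $\Omega\subset\R^n$, the target $\m$ is any compact manifold, and $\gamma_1>1$ and $\gamma_2$ are the minimum and the maximum of $p(\cdot)$. The singular set $\Sigma(u)$ is the closed set of those points of $\bar\Omega$ that have no relative neighborhood in which $u$ is continuous. Our main result is that the topology of $\m$ plays no role outside the closed set
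\[
\mathcal C:=\left\{x\in\bar\Omega\colon p(x)\in\{2,\dots,n-1\}\ \text{and $\m$ is not $(p(x)-1)$-connected}\right\}.
\]

\begin{theorem}\label{t1}
Assume \eqref{std}, and let $\partial\Omega\in C^{1,\alpha}$ and $p,k\in C^{0,\alpha}(\bar\Omega)$ for some $\alpha\in(0,1]$. Every solution $u$ of \eqref{cvp} has the following properties.
\begin{itemize}
\item[(i)] $\Sigma(u)\cap\partial\Omega\subset\mathcal C$.
\item[(ii)] $u\in C^{0,1-\frac nq}_{loc}(\bar\Omega\setminus(\Sigma(u)\cup\mathcal C),\m)$.
\item[(iii)] $p<n$ on $\Sigma(u)$, and for $m=1,\dots,n-1$
\[
\dim_{\mathcal H}\{x\in\Sigma(u)\setminus\mathcal C\colon p(x)\ge m\}\le n-m-1.
\]
\end{itemize}
\end{theorem}

When enough homotopy groups of $\m$ vanish, $\mathcal C$ is empty and the H\"older continuity of the data is not needed either.

\begin{theorem}\label{t2}
Assume \eqref{std}, let $\partial\Omega\in C^1$, and let the modulus of continuity of $p(\cdot)$ be $o(1/\log(1/r))$. If $\m$ is $(\min\{[\gamma_2],n-1\}-1)$-connected, then every solution $u$ of \eqref{cvp} satisfies
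\[
\Sigma(u)\Subset\Omega,\qquad u\in C^{0,1-\frac nq}_{loc}(\bar\Omega\setminus\Sigma(u),\m),\qquad \dim_{\mathcal H}\Sigma(u)\le n-[\gamma_1]-1,
\]
where a negative bound means that $\Sigma(u)=\emptyset$.
\end{theorem}

No topological assumption is needed for a constant exponent, so one would expect that $\mathcal C$ can be deleted from Theorem \ref{t1}. This is false.

\begin{theorem}\label{t3}
Let $2\le m\le n-1$, $\pi_{m-1}(\m)\neq0$ and $\eta\in(0,1)$. In each of the following cases there are a ball $\Omega$, a datum $g\in C^3(\bar\Omega,\m)$ and an exponent $p\colon\bar\Omega\to[m-\eta,m+\eta]$ such that every solution $u$ of \eqref{cvp} with $k\equiv1$ has the stated property.
\begin{itemize}
\item[(i)] Given $\alpha\in(0,1]$ with $\alpha<n-m$, we have $p\in C^{0,\alpha}(\bar\Omega)$ and $\Sigma(u)\cap\partial\Omega\ne\emptyset$. If $n\ge m+3$, one can take $p\in C^\infty(\bar\Omega)$.
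\item[(ii)] Given $\alpha\in(0,1]$ with $\alpha<n-m-1$, we have $p\in C^{0,\alpha}(\bar\Omega)$, the set $\Sigma(u)$ has positive Lebesgue measure, and $\mathcal H^{n-1}(\Sigma(u)\cap\partial\Omega)>0$.
\end{itemize}
\end{theorem}

Theorem \ref{t2} and Theorem \ref{t3} (i) immediately give a characterization of the targets for which boundary regularity holds.

\begin{corollary}
Fix $n\ge2$, $\m$ and an integer $\ell\ge1$. The solutions of \eqref{cvp} are continuous near $\partial\Omega$ for all data as in Theorem \ref{t1} with $[\gamma_2]\le\ell$ if and only if $\m$ is $(\min\{\ell,n-1\}-1)$-connected.
\end{corollary}

The standing assumption \eqref{std} is stated in Section \ref{ma}. We do not decide whether regularity holds on the level set $\{p=m\}$ when $\pi_{m-1}(\m)$ vanishes but some lower homotopy group does not.

We now compare these results with earlier work. For constant exponents, interior and boundary regularity are due to Schoen and Uhlenbeck \cite{su1,su2}, Hardt and Lin \cite{hl}, Fuchs \cite{fu} and Luckhaus \cite{lu}. For unconstrained problems with variable exponent see \cite{am,cm,rt,ta,zh}; the condition on $p(\cdot)$ in Theorem \ref{t2} is the one used in \cite{am}. The constrained problem was first studied by De Filippis \cite{df}, for $([\gamma_2]-1)$-connected targets. She proved interior partial regularity, and obtained the bound $n-[\gamma_1]-1$ when $p\ge2$ is Lipschitz and $k\equiv1$. The closest work to ours is that of Chlebicka, De Filippis and Koch \cite{cdk}, which treats the same targets in $C^2$ domains. Their Theorem 1 gives partial regularity up to the boundary, with $\mathcal H^{n-\gamma_1}(\Sigma(u))=0$, for H\"older continuous $p$ and $k$. Their Theorem 2 gives $\Sigma(u)\Subset\Omega$ if in addition $p\ge2$ is Lipschitz, $k\equiv1$ and $g$ has a small H\"older seminorm. Our Theorem \ref{t2} removes these additional restrictions, Theorem \ref{t1} removes the topological assumption away from the integer levels of $p(\cdot)$, and Theorem \ref{t3} (ii) shows that it cannot simply be dropped from \cite[Theorem 1]{cdk}. Connectedness assumptions are also used in the more recent papers \cite{adp,dnp}. Large singular sets for unconstrained problems were constructed in \cite{bds,fmm}. There they are caused by the irregular dependence of the integrand on $x$, whereas here they are topological defects pinned to the set $\{p<m\}$.

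As explained in \cite[Remark 2.2]{cdk}, general targets lead to a circular argument. Monotonicity requires higher integrability of the gradient, which rests on a Caccioppoli inequality, which in turn requires monotonicity. We avoid higher integrability altogether. Our tool is a truncation that respects the constraint, Lemma \ref{skel}. It combines the Lipschitz truncation of \cite{af1} with retractions onto generic skeleta, an idea that goes back to \cite{ff} and, for Sobolev maps, to \cite{be,hal,lu,wh}. It shows that very little of the energy in a ball of radius $r$ comes from gradients exponentially large in a power of $1/r$, and this is enough to freeze the exponent. The inward translation used at the boundary is the idea behind \cite[Theorem 5.7]{hl}. The competitors in Theorem \ref{t3} are variants of the dipoles of \cite{bcl}.

\subsubsection*{Organization of the paper.} Section \ref{pre} fixes the setting and constructs the comparison maps. Section \ref{partial} proves regularity at points of small energy, and Section \ref{full} completes the proofs of Theorems \ref{t1} and \ref{t2}. Theorem \ref{t3} is proved in Section \ref{ex}, which is independent of the two sections before it.

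\section{Preliminaries}\label{pre}
\subsection{Notation}
The letter $c$ stands for a positive constant that may change from line to line. We write $B_r=B_r(0)$, and $\lambda B$ is the ball concentric with $B$ and $\lambda$ times as large. The integer part of $a$ is $[a]$. A manifold is $j$-connected if its homotopy groups $\pi_0,\dots,\pi_j$ are trivial. We set
\[
E(w,S):=\int_S|Dw|^{p(x)}\dx .
\]
All our maps are bounded, and such a map lies in $W^{1,p(\cdot)}$ if it lies in $W^{1,1}$ and has finite energy $E$. Boundary values are taken in the sense of traces. The centered maximal operator is denoted by $M$.

\subsection{Main assumptions}\label{ma}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain, and
\begin{equation}\label{std}
\begin{cases}
\ \m\subset\R^N\text{ is a compact, connected $C^3$ submanifold},\quad \partial\m=\emptyset,\\
\ p,k\in C(\bar\Omega),\quad 1<\gamma_1\le p\le\gamma_2,\quad k>0,\\
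\ g\in W^{1,q}(\Omega,\m)\text{ for some }q>\max\{n,\gamma_2\}.
\end{cases}
\end{equation}
We put $\nu:=1-n/q$. Until the end of Section \ref{full}, $u$ solves \eqref{cvp}, $\partial\Omega\in C^1$, and the modulus of continuity $\omega$ of $p(\cdot)$ satisfies $\omega(r)\log(1/r)\to0$ as $r\to0$. Hence, for fixed $b>0$,
\begin{equation}\label{log}
a^{p(x)-p(x')}\to1\ \text{ as }r\to0,\quad\text{uniformly for }|x-x'|\le br,\quad r^{b}\le a\le r^{-b}.
\end{equation}

\begin{definition}
A point $x_*\in\bar\Omega$, with $p_*:=p(x_*)$, is \emph{good} if one of the following holds:
\begin{itemize}
\item[(A)] $p_*\ge n$;
\item[(B)] $p_*<n$ and $\m$ is $([p_*]-1)$-connected;
\item[(C)] $p_*<n$ is not an integer, $\partial\Omega\in C^{1,\alpha}$ and $p,k\in C^{0,\alpha}(\bar\Omega)$.
\end{itemize}
\end{definition}

In Theorem \ref{t1} every point outside $\mathcal C$ is good, and in Theorem \ref{t2} every point is good. We fix a good point, take it as the origin, and allow constants to depend on it. We also fix exponents $1<s<p_*<\bar s$, with $n-1<s<n$ in case (A), $\bar s<[p_*]+1$ in cases (B) and (C), and $s>[p_*]$ in case (C).

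If $0\in\partial\Omega$, we rotate and then flatten the boundary by a diffeomorphism whose differential at $0$ is the identity. We set $H:=\{x^n>0\}$ and $o:=g(0)$, and extend $p$ and $g$ by even reflection. If $0\in\Omega$, we set $H:=\R^n$ and replace $g$ by a constant $o\in\m$. In both cases we define, on a small ball $B_{R_0}$,
\[
z:=u-g\ \text{ in }H,\qquad z:=0\ \text{ outside }H,
\]
and we put $\dm(\xi):=\dist(o+\xi,\m)$ for $\xi\in\R^N$. There is a function $\kappa(r)\to0$ such that, in $B_r$, we have $\dm(z)\le|g-o|\le\kappa(r)$ and the transformed integrand differs from $k(0)|Dw|^{p(x)}$ by a factor at most $1+\kappa(r)$. In case (C), $\kappa(r)\le cr^{\min\{\alpha,\nu\}}$.

We choose $\delta_1\in(0,1)$ so that the nearest point projection $\Pi$ onto $\m$ is $C^2$ on the closed $2\delta_1$-neighborhood of $\m$. There the operator norm of $D\Pi$ is at most $1+c\dist(\cdot,\m)$. We also fix $\delta_0\le\delta_1/3$, small enough for Lemma \ref{proj} in case (B). We take $R_0<1$ so small that $\kappa(R_0)\le\delta_0$, $E(z,B_{R_0})\le1$, and $s<p<\bar s$ on $\bar B_{R_0}$. Finally, we set
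\[
E(x,r):=E(z,B_r(x)),\quad \theta(x,r):=r^{p(x)-n}E(x,r),\quad G(x,r):=\int_{B_r(x)}(1+|Dg|)^{p(\cdot)}.
\]
H\"older's inequality and \eqref{log} give
\begin{equation}\label{G}
G(x,r)\le cr^{n-p(x)+\nu p(x)}.
\end{equation}
Minimality will be used only in the following form.

\begin{lemma}\label{min}
Let $S\subset B_r$ be measurable, $r<R_0$. Let $\zeta\in W^{1,p(\cdot)}(B_{R_0},\R^N)$ equal $z$ outside $S$, vanish outside $H$, and satisfy $\dm(\zeta)\le\delta_1$. Then for all $\eps\in(0,1]$
\[
E(z,S)\le\int_S\big(1+c\eps+c\kappa(r)+c\,\dm(\zeta)\big)|D\zeta|^{p(x)}\dx+c\eps^{-\gamma_2}E(g,S).
\]
\end{lemma}
\begin{proof}
The map $w:=\Pi(g+\zeta)$ is a competitor for $u$ that equals $u$ in $H\setminus S$. In $S$ it satisfies $|Dw|\le(1+c\kappa(r)+c\,\dm(\zeta))(|D\zeta|+|Dg|)$. Now use $|Dz|\le|Du|+|Dg|$ and $(a+b)^p\le(1+\eps)a^p+c\eps^{-\gamma_2}b^p$.
\end{proof}

\subsection{Well-known results}
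We need three facts about a constant exponent $p>1$. First, if $v\in W^{1,p}(B_1,\R^N)$ is an unconstrained local minimizer of $\int|Dv|^p$, then by \cite{af2,uh}
\begin{equation}\label{lip}
\sup_{B_{1/2}}|Dv|^p\le c\int_{B_1}|Dv|^p\dx .
\end{equation}
By odd reflection, the same holds for minimizers in a half ball that vanish on its flat part.

Second, for $p<n$ an $\m$-valued local minimizer of $\int|Dv|^p$ is $C^1$ outside a closed set of Hausdorff dimension at most $n-[p]-1$, see \cite{hl,lu}.

Third, let $X$ be a smooth vector field supported in $\bar B_r$ with $|X|/r+|DX|+r|D^2X|\le c$. For small $|\tau|$, a change of variables gives
\begin{equation}\label{var}
\int_{B_r}|D(v\circ({\rm id}+\tau X))|^p\dx=(1+O(\tau^2))\int_{B_r}|Dv|^p\dx+\tau\,\mathcal V_p(v,X),
\end{equation}
where $\mathcal V_p(v,X):=\int\big(p|Dv|^{p-2}Dv:(Dv\,DX)-|Dv|^p\operatorname{div}X\big)\dx$. We fix a smooth function $\phi$ with $\phi=1$ on $[0,\frac12]$, $\phi=0$ on $[1,\infty)$ and $\phi'<0$ in between. We set $\phi_r(x):=\phi(|x|/r)$ and $\psi_r(x):=-x\cdot D\phi_r(x)\ge0$. Then
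\begin{equation}\label{rad}
\mathcal V_p(v,\phi_rx)=\int\big((p-n)\phi_r+\psi_r\big)|Dv|^p\dx-p\int\psi_r|Dv|^{p-2}\Big|\frac{\partial v}{\partial|x|}\Big|^2\dx .
\end{equation}

We also record a form of the method of conditional expectations.

\begin{lemma}\label{sel}
Consider countably many independent random variables, and a family of non-negative functions $f$ of them with finite means. Suppose that each function depends on at most $N_0$ variables and that each variable enters at most $N_0$ functions. Then for some values of the variables, $f\le(2N_0)^{N_0}\,\mathbb Ef$ for every $f$ in the family.
\end{lemma}
\begin{proof}
Fix the variables one at a time. By Chebyshev's inequality, each can be fixed so that the conditional means of the at most $N_0$ functions involving it grow by a factor at most $2N_0$. Each function is affected at most $N_0$ times.
\end{proof}

\subsection{Extensions}
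In case (B) we use the singular projections of Hardt and Lin.

\begin{lemma}\label{proj}
Assume {\rm(B)}, and let $\zeta\in W^{1,1}$ satisfy $|\zeta|\le\diam\m+1$. For almost every $a\in\R^N$ with $|a|<\delta_0$ there is a map $\hat\zeta_a\in W^{1,1}$ such that $\dm(\hat\zeta_a)\le\delta_1$, $\hat\zeta_a=\zeta$ on $\{\dm(\zeta)\le\delta_0\}$, and
\[
\fint_{\{|a|<\delta_0\}}|D\hat\zeta_a(x)|^{e}\,{\rm d}a\le c|D\zeta(x)|^{e}\qquad\text{for a.e. $x$ and all }e\in[1,\bar s].
\]
\end{lemma}
\begin{proof}
By \cite[Lemma 6.1]{hl}, see also \cite[Lemma 2.4]{cdk}, a large cube contains a closed Lipschitz polyhedron $Z$ of codimension $[p_*]+1$ whose complement has a locally Lipschitz retraction $P$ onto $\m-o$, with $|DP|\le c/\dist(\cdot,Z)$. Let $\chi$ be a Lipschitz cut-off, equal to $0$ on $\{\dm\le\delta_0\}$ and to $1$ on $\{\dm\ge2\delta_0\}$, and put
\[
\hat\zeta_a:=(1-\chi(\zeta))\zeta+\chi(\zeta)P(\zeta-a).
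\]
Since $P$ is Lipschitz near $\m-o$, we have $\dm(\hat\zeta_a)\le c\delta_0\le\delta_1$ if $\delta_0$ is small. The function $\dist(\cdot,Z)^{-\bar s}$ is integrable. Hence, as in \cite[Section 6]{hl}, the chain rule holds for almost every $a$, and the estimate follows from it.
\end{proof}

In case (C) we retract in the domain instead. Given an open set $O\subset B_1$, choose Whitney balls $Q_i=B_{\ell_i}(x_i)$, with $100\ell_i=\dist(x_i,\partial O)$, such that the balls $\frac12Q_i$ cover $O$ and the balls $\frac1{10}Q_i$ are disjoint. The balls $Q_i^*:=50Q_i\subset O$ have bounded overlap. If $Q_j$ meets $Q_i$, then $\ell_j\le1.03\,\ell_i$, and for given $i$ this happens for at most $c(n)$ indices $j$.

\begin{lemma}\label{skel}
Assume {\rm(C)}, and put $d:=[p_*]$ and $K:=s/(s-d)$. There is $c_0\in(0,1)$ with the following property. Let $\zeta\in W^{1,s}(O,\R^N)$ vanish outside $H$, set
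\[
\theta_i:=\ell_i\Big(\fint_{Q_i^*}|D\zeta|^s\dx\Big)^{1/s},\qquad \Lambda_i:=\ell_i^{-1}\theta_i(1+\theta_i)^{nK},
\]
and suppose that
\begin{equation}\label{near}
\Big(\fint_{Q_i^*}(\dm(\zeta)-\delta_0)_+^s\dx\Big)^{1/s}\le c_0(1+\theta_i)^{-K}\qquad\text{for all }i.
\end{equation}
Given numbers $s_i\in[s,\bar s]$, there is $\tilde\zeta\in\zeta+W^{1,s}_0(O,\R^N)$, vanishing outside $H$, such that $\dm(\tilde\zeta)\le3\delta_0$ and, for all $i$,
\begin{equation}\label{sk}
\begin{split}
\int_{Q_i}|D\tilde\zeta|^{s_i}\dx&\le c\int_{Q_i^*}\min\{M(\one_{Q_i^*}|D\zeta|),\Lambda_i\}^{s_i}\dx,\\
\int_{Q_i}|D\tilde\zeta|^{\bar s}\dx&\le c\Lambda_i^{\bar s}|Q_i|.
\end{split}
\end{equation}
The constants $c_0$ and $c$ depend only on $n,N,s,\bar s,\delta_0$.
\end{lemma}
\begin{proof}
The proof takes three steps.

\subsubsection*{Step 1: A partition of unity of multiplicity $d+1$.}
Take Lipschitz functions with $\one_{\frac12Q_i}\le\chi_i\le\one_{Q_i}$ and $|D\chi_i|\le c/\ell_i$. Let $t_i$ be independent and uniformly distributed in $[1,2]$. Denote by $a^{(l)}(x)$ the $l$-th largest of the numbers $t_i\chi_i(x)$, and set
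\[
\Delta:=a^{(1)}-a^{(d+2)},\qquad b_i:=(t_i\chi_i-a^{(d+2)})_+ .
\]
At each point at most $d+1$ of the $b_i$ are non-zero. Moreover $\sum b_i\ge\Delta$ and $1\le a^{(1)}\le2$.

If $\Delta(x)<\eps\le\frac12$, then there are $d+2$ indices with $\chi_j(x)\ge\frac14$ for which the numbers $t_j\chi_j(x)$ are within $\eps$ of each other. This event has probability at most $c\eps^{d+1}$. As $\bar s<d+1$, we get $\mathbb E\,\Delta(x)^{-\bar s}\le c$. By Lemma \ref{sel} we can fix the $t_i$ so that
\begin{equation}\label{Delta}
\int_{Q_i}\Delta^{-\bar s}\dx\le c|Q_i|\qquad\text{for all }i.
\end{equation}
Put $\sigma_j:=b_j/\sum_lb_l$. Approximating by the Lipschitz functions $b_j/(\eps+\sum_lb_l)$, we see that $\sigma_j\in W^{1,\bar s}$ and $|D\sigma_j|\le c/(\ell_j\Delta)$.

\subsubsection*{Step 2: Definition of $\tilde\zeta$.}
Let $Q_j':=Q_j$ if $Q_j\subset H$, and let $Q_j':=Q_j-4\ell_je_n\subset\{x^n<-2\ell_j\}$ otherwise. For points $y_j\in Q_j'$, to be chosen below, put $F:=\sum\sigma_jy_j$. On $Q_i$ we have $F\in8Q_i$ and $|DF|\le c/\Delta$. With $\zeta_\eps$ denoting the standard mollification, define
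\[
\vartheta_j:=\ell_j\Big(\fint_{20Q_j}|D\zeta|^s\dx\Big)^{1/s},\qquad\eps_j:=\frac{c_0\ell_j}{(1+\vartheta_j)^{K}},\qquad\tilde\zeta:=\sum_j\sigma_j\,\zeta_{\eps_j}\circ F.
\]
If $x\notin H$ and $\sigma_j(x)>0$, then $B_{\eps_j}(F(x))$ does not meet $H$. So $\tilde\zeta$ vanishes outside $H$.

If $Q_j$ meets $Q_i$, then $20Q_j\subset Q_i^*$ and $\vartheta_j\le c\theta_i$. Thus the smallest of the corresponding $\eps_j$, call it $\underline\eps_i$, is at least $c^{-1}\ell_i(1+\theta_i)^{-K}$. For $y\in8Q_i$ it follows that
\begin{equation}\label{mi}
\mathsf m_i(y):=\sup_{\underline\eps_i\le\rr\le2\ell_i}\fint_{B_\rr(y)}|D\zeta|\dx\le c\min\{M(\one_{Q_i^*}|D\zeta|)(y),\Lambda_i\}.
\end{equation}
We have $|D\zeta_\eps|+|\partial_\eps\zeta_\eps|\le c\,\mathsf m_i$ on $8Q_i$ for $\eps\in[\underline\eps_i,2\ell_i]$, and $\sum D\sigma_j=0$. Therefore, on $Q_i$,
\begin{equation}\label{pt}
|D\tilde\zeta|\le c\,\mathsf m_i(F)/\Delta,\qquad\Big|\tilde\zeta-\fint_{Q_i^*}\zeta\Big|\le c\ell_i\mathsf m_i(F)+c\theta_i .
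\end{equation}
Together with \eqref{Delta} and \eqref{mi}, this proves the second inequality in \eqref{sk}.

\subsubsection*{Step 3: Choice of the vertices.}
Let the $y_j$ be independent and uniformly distributed in $Q_j'$. For almost every $x\in Q_i$ some $\sigma_j(x)$ is at least $1/(d+1)$, so the random point $F(x)$ has density at most $c\ell_i^{-n}$. By \eqref{Delta},
\begin{equation}\label{e1}
\mathbb E\int_{Q_i}\big(\mathsf m_i(F)/\Delta\big)^e\dx\le c\int_{8Q_i}\mathsf m_i^e\dx\qquad\text{for }e\in\{s,s_i\}.
\end{equation}

Next, let $J=(j_0,\dots,j_d)$ be indices, not necessarily distinct, whose balls have a common point. Put $\ell:=\ell_{j_0}$ and $\vartheta_J:=\min_{j\in J}\vartheta_j$. Let $L_J$ be the affine map on the standard $d$-simplex $T$ that sends its vertices to $y_{j_0},\dots,y_{j_d}$. Each value of $L_J$ has density at most $c\ell^{-n}$ and lies in the convex hull $U_J$ of the balls $Q_j'$, $j\in J$. The $2\ell$-neighborhood of $U_J$ is contained in $20Q_j$ for every $j\in J$. Hence, for $j\in J$,
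\[
\ell\,\|D\zeta_{\eps_j}\|_{L^s(U_J)}\le c\ell^{n/s}\vartheta_J,\qquad\|\zeta_{\eps_j}-\zeta\|_{L^s(U_J)}\le c\,c_0\ell^{n/s}(1+\vartheta_J)^{1-K}.
\]
Let $\varphi$ be one of the functions $\zeta_{\eps_j}-\zeta_{\eps_{j'}}$ or $(\dm(\zeta_{\eps_j})-\delta_0)_+$, where $j,j'\in J$. Using also \eqref{near}, we find
\begin{equation}\label{e2}
\mathbb E\|\varphi\circ L_J\|_{L^s(T)}^s\le c\big(c_0(1+\vartheta_J)^{1-K}\big)^s,\qquad\mathbb E\|D(\varphi\circ L_J)\|_{L^s(T)}^s\le c\vartheta_J^s,
\end{equation}
with $c$ independent of $c_0$. By Lemma \ref{sel} we can fix the $y_j$ so that, with larger constants, all the inequalities \eqref{e1} and \eqref{e2} hold without the sign $\mathbb E$. Since $s>d$, the Gagliardo--Nirenberg inequality on $T$ yields
\[
\sup_T|\varphi\circ L_J|\le c\big(c_0(1+\vartheta_J)^{1-K}\big)^{1-\frac ds}(1+\vartheta_J)^{\frac ds}=c\,c_0^{1-\frac ds}\le\delta_0,
\]
provided that $c_0$ is small. For almost every $x$ we have $F(x)\in L_J(T)$, where $J$ lists the indices with $\sigma_j(x)>0$. Hence $\dm(\tilde\zeta)\le3\delta_0$.

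The first inequality in \eqref{sk} follows from \eqref{mi}--\eqref{e1}. These estimates, the maximal theorem and Poincar\'e's inequality also give
\[
\int_{Q_i}\big(|D\tilde\zeta|+|\tilde\zeta-\zeta|/\ell_i\big)^s\dx\le c\int_{Q_i^*}|D\zeta|^s\dx.
\]
So $D\tilde\zeta$ and $(\tilde\zeta-\zeta)/\dist(\cdot,\partial O)$ belong to $L^s(O)$, which implies $\tilde\zeta-\zeta\in W_0^{1,s}(O)$.
\end{proof}

\begin{remark}\label{r1}
Suppose that $O\subset B_{R_0}$ and $\int_O|D\zeta|^s\le1$, and take $s_i=\sup_{Q_i^*}p$. Then $\Lambda_i\le c\ell_i^{-c}$. By \eqref{log}, the exponent on the right of the first inequality in \eqref{sk} can be lowered to $\inf_{Q_i^*}p$. The maximal theorem then gives
\begin{equation}\label{skp}
E(\tilde\zeta,Q_i)\le c\int_{Q_i^*}(1+|D\zeta|)^{p(x)}\dx .
\end{equation}
\end{remark}

\begin{remark}\label{r2}
Given a ball $B\subset B_1$ and $\lambda\ge1$, let $\mathsf M:=M(\one_B|D\zeta|^s)^{1/s}$ and $O:=B\cap\{\mathsf M>\lambda\}$. Then $|D\zeta|\le\lambda$ almost everywhere in $B\setminus O$, and
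\begin{equation}\label{weak}
\ell_i^n\le c|\{\mathsf M>\lambda\}|\le c\lambda^{-s}\int_{B\cap\{|D\zeta|>\lambda/2\}}|D\zeta|^s\dx.
\end{equation}
Call $Q_i$ \emph{outer} if $\dist(x_i,\partial B)=100\ell_i$, and \emph{inner} otherwise. For an inner ball there is a point at distance $100\ell_i$ from $x_i$ where $\mathsf M\le\lambda$. Hence $\theta_i\le c\lambda\ell_i$ and $\Lambda_i\le c\lambda^L$, where $L:=nK+1$.
\end{remark}

The next lemma plays the role of Luckhaus' lemma \cite{lu}.

\begin{lemma}\label{glue}
For every $\Lambda\ge1$ and $\tau\in(0,\frac14)$ there is $\delta>0$ with the following property. Let $B_r(x_0)\subset B_{R_0}$ with $r\le\delta$, let $\rr\in(\frac12,1)$, and put $A:=B_{\rr r}(x_0)\setminus\bar B_{(\rr-\tau)r}(x_0)$. Let $v\in W^{1,p(\cdot)}(B_{\rr r}(x_0),\R^N)$ vanish outside $H$ and satisfy
\[
\dm(v)\le\delta_0,\qquad E(z,A)+E(v,A)\le\Lambda r^{n-p(x_0)},\qquad\fint_A|z-v|\dx\le\delta.
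\]
Then there is $\zeta\in W^{1,p(\cdot)}(B_{R_0},\R^N)$ that equals $v$ in $B_{(\rr-\tau)r}(x_0)$, equals $z$ outside $B_{\rr r}(x_0)$, vanishes outside $H$, and satisfies $\dm(\zeta)\le\delta_1$ and
\[
E(\zeta,A)\le c\int_A\Big(1+|Dz|+|Dv|+\frac{|z-v|}{\tau r}\Big)^{p(x)}\dx,
\]
with $c$ independent of $\Lambda$ and $\tau$.
\end{lemma}
\begin{proof}
Let $\chi$ be a radial cut-off that decreases from $1$ to $0$ across the middle third of $A$, with $|D\chi|\le c/(\tau r)$. Put $\zeta_0:=z+\chi(v-z)$. From $(r|\xi|)^s\le1+(r|\xi|)^{p(x)}$ and \eqref{log} we get
\begin{equation}\label{gl}
\int_A(|Dz|+|Dv|+|D\zeta_0|)^s\dx\le c(\Lambda,\tau)r^{n-s}.
\end{equation}

In case (B) apply Lemma \ref{proj} to $\zeta_0$, choosing $a$ by Fubini's theorem.

In case (C) apply Lemma \ref{skel} and Remark \ref{r1} to $\zeta_0$ on $O=A$. For small $\delta$ the right-hand side of \eqref{gl} is at most $1$, so only \eqref{near} needs to be checked. If $Q_i^*$ misses the middle third of $A$, the left-hand side of \eqref{near} is zero. Otherwise $\ell_i\ge\tau r/450$, so that $\theta_i\le c(\Lambda,\tau)$. Since $(\dm(\zeta_0)-\delta_0)_+\le|z-v|\le c$, condition \eqref{near} holds for small $\delta$.

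In case (A) we have $s>n-1$. By \eqref{gl}, Fubini's theorem and the Gagliardo--Nirenberg inequality, for small $\delta$ the outer third of $A$ contains a sphere centered at $x_0$ on which $|z-v|\le\delta_0$. Let $P$ be the nearest point projection of $\R^N$ onto $\{|\xi|\le\delta_0\}$. Take $\zeta:=v+(1-\chi)P(z-v)$ inside that sphere and $\zeta:=z$ outside it.
\end{proof}

Apart from the boundary condition, the following approximation result is contained in \cite{be,ha,hal}.

\begin{lemma}\label{app}
Assume {\rm(B)} or {\rm(C)}, and let $\rr<1$. Let $v\in W^{1,p_*}(B_1,\R^N)$ vanish outside $H$ and satisfy $\dm(v)=0$. Then $v$ is a limit in $W^{1,p_*}(B_\rr)$ of maps in $W^{1,\bar s}(B_\rr)$ with the same two properties.
\end{lemma}
\begin{proof}
It suffices to find approximations with $\dm\le\delta_1$, because we may then compose with the $C^1$ map $\Pi(o+\cdot)-o$.

In case (C) apply Lemma \ref{skel} with $s_i=p_*$ on the set $O$ of Remark \ref{r2}, with $B=B_1$. For large $\lambda$ only inner balls meet $B_\rr$, so $\tilde v\in W^{1,\bar s}(B_\rr)$. Moreover, $|O|\to0$ and $\int_O|D\tilde v|^{p_*}\le c\int_O|Dv|^{p_*}\to0$ as $\lambda\to\infty$.

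In case (B), translation and mollification give smooth maps $v_l\to v$ that vanish outside $H$. The measure of $S_l:=\{\dm(v_l)>\delta_0\}$ tends to zero, and so does $\int_{S_l}|Dv_l|^{p_*}$. Now apply Lemma \ref{proj} to $v_l$.
\end{proof}

\section{Partial boundary regularity}\label{partial}
We call a ball \emph{admissible} if it is centered on $\partial H$ or contained in $H$.

\subsection{Compactness}
Let $B_{r_j}(x_j)$ be admissible balls, all of the same type, with $x_j\to0$ and $r_j\to0$. Put $H_\infty:=H$ if they are centered on $\partial H$, and $H_\infty:=\R^n$ otherwise. We consider two situations.
\begin{itemize}
\item[(I)] Case (B) or (C) holds, $x_j=0$ and $\sup_j\theta(0,r_j)<\infty$. We set $a_j:=1$ and $\xi_j:=0$.
\item[(II)] $\theta(x_j,r_j)\to0$ and $G(x_j,r_j)/E(x_j,r_j)\to0$. We set $a_j:=\theta(x_j,r_j)^{1/p(x_j)}$. We let $\xi_j$ be $0$ if $x_j\in\partial H$, and the mean of $z$ on $B_{r_j}(x_j)$ otherwise.
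\end{itemize}
On $B_1$ we define maps and measures by
\[
z_j(x):=\frac{z(x_j+r_jx)-\xi_j}{a_j},\qquad\mu_j(S):=\frac{E(z,x_j+r_jS)}{a_j^{p(x_j)}r_j^{n-p(x_j)}}.
\]
Let $\mathcal A$ be the class of maps $v\in W^{1,p_*}(B_1,\R^N)$ that vanish outside $H_\infty$ and, in situation (I), satisfy $\dm(v)=0$.

\begin{lemma}\label{comp}
Along a subsequence, $z_j\to z_\infty\in\mathcal A$ in $L^1(B_1)$ and $\mu_j\rightharpoonup|Dz_\infty|^{p_*}\dx$ as Radon measures on $B_1$. The map $z_\infty$ minimizes $\int|Dv|^{p_*}$ in $\mathcal A$ under compactly supported perturbations.
\end{lemma}
\begin{proof}
Put $p_j(x):=p(x_j+r_jx)$. In both situations $a_j\le1$ for large $j$, and
\begin{equation}\label{small}
a_j^{-p(x_j)}r_j^{p(x_j)-n}G(x_j,r_j)\to0.
\end{equation}
In particular $a_j/r_j\to\infty$. By \eqref{log}, the weights $(a_j/r_j)^{p_j(x)-p(x_j)}$ tend to $1$ uniformly. Hence $\mu_j=(1+o(1))|Dz_j|^{p_j(x)}\dx$, and these measures have bounded mass.

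It follows that $z_j$ is bounded in $W^{1,e}(B_1)$ for each $e<p_*$ and $j$ large. Along a subsequence, $\mu_j\rightharpoonup\mu$, and $z_j\to z_\infty$ in $L^{e'}(B_1)$ for some $e'>p_*$. We use the inequality $|\xi|^e\le\frac e{p_j}|\xi|^{p_j}+1-\frac e{p_j}$ and lower semicontinuity, and then let $e\uparrow p_*$. This gives
\begin{equation}\label{lsc}
|Dz_\infty|^{p_*}\dx\le\mu,\qquad z_\infty\in\mathcal A.
\end{equation}

Let $v\in\mathcal A$ equal $z_\infty$ near $\partial B_1$. Take $\rr$ close to $1$ with $\mu(\partial B_\rr)=0$, and $\tau$ so small that $v=z_\infty$ outside $B_{\rr-\tau}$. Put $A_\tau:=B_\rr\setminus\bar B_{\rr-\tau}$. Let $v'$ be close to $v$ in $W^{1,p_*}(B_\rr)$ and vanish outside $H_\infty$. In situation (I) we take $v'$ from Lemma \ref{app}, and in situation (II) we take it Lipschitz. The maps defined by $v_j(x_j+r_jx):=\xi_j+a_jv'(x)$ belong to $W^{1,p(\cdot)}$ and satisfy $\sup\dm(v_j)\to0$. If $v'$ is close enough to $v$ and $j$ is large, Lemma \ref{glue} applies to $v_j$, with $\Lambda$ independent of $v'$. We insert the resulting map in Lemma \ref{min} and let $j\to\infty$. By \eqref{small} and dominated convergence,
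\[
\mu(B_\rr)\le(1+c\eps)\int_{B_\rr}|Dv'|^{p_*}\dx+c\mu(\bar A_\tau)+c\int_{A_\tau}\Big(|Dv'|+\frac{|z_\infty-v'|}\tau\Big)^{p_*}\dx.
\]
Letting $v'\to v$ and then $\eps,\tau\to0$, we obtain $\mu(B_\rr)\le\int_{B_\rr}|Dv|^{p_*}\dx$. In view of \eqref{lsc} this proves minimality, and the choice $v=z_\infty$ identifies $\mu$.
\end{proof}

\subsection{Regularity at points of small energy}
\begin{proposition}\label{eps}
There are $\eps_0,R_1>0$ with the following property. Let $B_r(x_0)\subset B_{R_1}$, where $x_0\in\partial H$ if $H\ne\R^n$. If $\theta(x_0,r)\le\eps_0$, then $z\in C^{0,\nu}_{loc}(B_{r/8}(x_0))$.
\end{proposition}
\begin{proof}
There are two steps.

\subsubsection*{Step 1: Decay.}
In situation (II) we have $\int_{B_1}|Dz_\infty|^{p_*}\le1$. So Lemma \ref{comp} and \eqref{lip} give $\int_{B_\tau}|Dz_\infty|^{p_*}\le c_1\tau^n$ for $\tau\le\frac14$, with $c_1=c_1(n,N,p_*)$. Fix such a $\tau$ with $2c_1\tau^{n/q}\le\frac12$. We claim that there are $\eps_1,R_1,c_2>0$ such that
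\[
E(x,\tau r)\le2c_1\tau^nE(x,r)+c_2G(x,r)
\]
for every admissible ball $B_r(x)\subset B_{R_1}$ with $\theta(x,r)\le\eps_1$. Otherwise the choices $\eps_1=R_1=1/j$ and $c_2=j$ produce a sequence as in (II) with $\mu_j(B_\tau)>2c_1\tau^n$, which contradicts Lemma \ref{comp}.

By \eqref{G}, the claim implies $\theta(x,\tau r)\le\frac12\tau^{\nu p(x)}\theta(x,r)+c_3r^{\nu p(x)}$. Put $X:=\theta(x,r)+2c_3(r/\tau)^{\nu p(x)}$. If $X\le\eps_1$, induction gives $\theta(x,\tau^lr)\le\tau^{l\nu p(x)}X$ for all $l$. After decreasing $R_1$, we conclude that
\begin{equation}\label{dec}
\theta(x,\rr)\le c(\rr/r)^{\nu p(x)}\big(\theta(x,r)+r^{\nu p(x)}\big),\qquad0<\rr\le r,
\end{equation}
for every admissible ball $B_r(x)\subset B_{R_1}$ with $\theta(x,r)\le\eps_1/2$.

\subsubsection*{Step 2: Morrey estimates.}
By \eqref{log}, $\theta(x,\rr)\le c\theta(x',2\rr)$ whenever $|x-x'|\le\rr$. Let $x\in B_{r/8}(x_0)\cap\bar H$, with $\eps_0$ and $R_1$ small. If $H=\R^n$ or $x\in\partial H$, we apply \eqref{dec} to $B_{r/2}(x)$. Otherwise let $x'$ be the projection of $x$ onto $\partial H$ and $h:=|x-x'|$. Applying \eqref{dec} to $B_{r/2}(x')$, we get
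\[
\theta(x,\rr)\le c\theta(x',2\rr)\le c(\rr/r)^{\nu p(x')}(\eps_0+r^\nu)\qquad\text{for }h\le\rr\le r/4.
\]
In particular $\theta(x,h)\le\eps_1/2$, so \eqref{dec} applies to $B_h(x)$ as well. In every case, using \eqref{log}, we obtain $\theta(x,\rr)\le c(r)\rr^{\nu p(x)}$ for all $\rr\le r/4$. Jensen's inequality with exponent $\inf_{B_\rr(x)}p$ and \eqref{log} now give $\fint_{B_\rr(x)}|Dz|\le c(r)\rr^{\nu-1}$. Since $z$ vanishes outside $H$, Morrey's growth theorem completes the proof.
\end{proof}

\section{Full boundary regularity}\label{full}
\subsection{A bound for the density}
To blow up at the origin we must know that $\theta(0,r)$ stays bounded. The next two lemmas prepare for this in case (C). In them $r$ is small and $p_r:=\inf_{B_{2r}}p$, so that $0\le p-p_r\le cr^\alpha$ on $B_{2r}$.

\begin{lemma}\label{trunc}
Assume {\rm(C)}. There is $b\ge1$ such that the following holds for small $r$. Let $r\le\rr'\le\rr-r^2$, $\rr\le2r$ and $r^{-b}\le\lambda\le\exp(r^{-\alpha/2})$. Let $\zeta\in W^{1,p_r}(B_{2r},\R^N)$ equal $z$ outside $B_{\rr'}$, vanish outside $H$, and satisfy $\dm(\zeta)\le\delta_0$ and $\int_{B_{2r}}|D\zeta|^s\le1$.

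Then there are an open set $O\subset B_\rr$, with $|D\zeta|\le\lambda$ a.e. in $B_\rr\setminus O$ and $E(g,O)\le r^n$, and a map $\tilde\zeta\in W^{1,p(\cdot)}$ that equals $\zeta$ outside $O$, vanishes outside $H$, and satisfies $\dm(\tilde\zeta)\le\delta_1$ and
\begin{align*}
E(\tilde\zeta,O)\le{}&c\int_{B_\rr\cap\{|D\zeta|>\lambda/2\}}|D\zeta|^s\min\{|D\zeta|,\lambda^L\}^{p_r-s}\dx\\
&+cE\big(z,(B_\rr\setminus B_{\rr'})\cap\{|Dz|>\lambda\}\big).
\end{align*}
\end{lemma}
\begin{proof}
Take $O$ from Remark \ref{r2} with $B=B_\rr$, and $\tilde\zeta$ from Lemma \ref{skel} with $s_i=\sup_{Q_i^*}p$. By \eqref{weak}, $|O|\le cr^{bs}$. For large $b$ this gives $E(g,O)\le c|O|^{1-\gamma_2/q}\le r^n$ and $150\ell_i\le r^2$. The upper bound on $\lambda$ ensures that $\lambda^{L(p(x)-p_r)}\le c$ on $B_{2r}$. For an inner ball, \eqref{sk} therefore yields
\[
E(\tilde\zeta,Q_i)\le c\int_{Q_i^*}\min\{\mathsf M,\lambda^L\}^{p_r}\dx.
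\]
For an outer ball we have $Q_i^*\subset B_\rr\setminus B_{\rr'}$, where $\zeta=z$. So \eqref{skp} yields
\[
E(\tilde\zeta,Q_i)\le c\lambda^{p_r}|Q_i^*|+cE(z,Q_i^*\cap\{|Dz|>\lambda\}).
\]
We sum over $i$ and observe that
\[
\lambda^{p_r}|O|\le\int_O\min\{\mathsf M,\lambda^L\}^{p_r}\dx\le\lambda^{p_r}|\{\mathsf M>\lambda\}|+p_r\int_\lambda^{\lambda^L}t^{p_r-1}|\{\mathsf M>t\}|\,{\rm d}t.
\]
The estimate now follows from \eqref{weak} at the levels $t\ge\lambda$ and Fubini's theorem, because $p_r-s$ is bounded away from zero.
\end{proof}

The following estimate is our substitute for higher integrability.

\begin{lemma}\label{tail}
Assume {\rm(C)} and put $\lambda_*:=\exp(r^{-\alpha/3})$. There is $\beta>0$ such that, for small $r$,
\[
E\big(z,B_{3r/2}\cap\{|Dz|>\lambda_*\}\big)\le cr^\beta E(0,2r)+cr^n.
\]
\end{lemma}
\begin{proof}
We fill holes in the radius and in the level at the same time. Increase $b$ so that $b(p_r-s)\ge n$, and set
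\[
\lambda_0:=r^{-b},\qquad\lambda_{j+1}:=(2\lambda_j)^{2L},\qquad\rr_j:=2r-jr^2,
\]
\[
S_j:=B_{\rr_j}\cap\{|Dz|>\lambda_j\},\qquad h_j:=E(z,S_j).
\]
Let $J$ be the largest integer with $(4L)^J\le r^{-\alpha/4}$. Since $\log\lambda_j\le(4L)^jb\log(1/r)$, for small $r$ we have $\lambda_J\le\lambda_*$ and $\rr_J\ge3r/2$.

For $j<J$ we use Lemma \ref{trunc} with $\zeta=z$, $\lambda=2\lambda_j$, $\rr=\rr_j$ and $\rr'=\rr_{j+1}$. We then use Lemma \ref{min} with $\eps=1$ and $S=O$, which contains $S_{j+1}$ up to a null set. On $S_{j+1}$ we have $|Dz|>\lambda^{2L}$, and hence
\[
|Dz|^s\lambda^{L(p_r-s)}\le\lambda^{-L(p_r-s)}|Dz|^{p_r}\le r^n|Dz|^{p(x)}.
\]
All the other contributions in Lemma \ref{trunc} are bounded by $cE(z,S_j\setminus S_{j+1})$. Thus $h_{j+1}\le c(h_j-h_{j+1})+cr^n$. This gives $h_{j+1}\le\vartheta h_j+r^n$ with $\vartheta:=c/(c+1)<1$. Therefore $h_J\le\vartheta^JE(0,2r)+cr^n$, and $\vartheta^J\le cr^\beta$ for some $\beta>0$.
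\end{proof}

From now on we write
\[
\Theta(r):=r^{p_*-n}\int\phi_r|Dz|^{p(x)}\dx,\qquad\text{so that}\qquad c^{-1}\theta(0,r/2)\le\Theta(r)\le\theta(0,r).
\]

\begin{proposition}\label{dens}
In cases {\rm(B)} and {\rm(C)}, $\limsup_{r\to0}\theta(0,r)<\infty$.
\end{proposition}
\begin{proof}
We treat the two cases separately.

\subsubsection*{Case {\rm(B)}.}
We argue as in \cite{hkl,df}. Let $r/2\le\rr'<\rr\le r$, let $\chi$ be a cut-off between $B_{\rr'}$ and $B_\rr$, and put $p^+:=\sup_{B_r}p$. Lemma \ref{proj}, applied to $(1-\chi)z$, and Lemma \ref{min} give
\[
E(0,\rr')\le c\big(E(0,\rr)-E(0,\rr')\big)+cr^n(\rr-\rr')^{-p^+}+cG(0,r).
\]
Filling the hole and iterating over the radii as in \cite[Lemma 6.1]{gi}, we get $E(0,r/2)\le cr^{n-p^+}+cG(0,r)$. By \eqref{log} and \eqref{G} this is at most $cr^{n-p_*}$.

\subsubsection*{Case {\rm(C)}.}
Put $\mathcal R:=E(0,2r)+r^{n-p_*}$. Decrease $\beta$ so that $\beta\le\alpha/2$ and $\beta(1+\gamma_2)\le\nu$. On $B_{2r}$ we have $(4\lambda_*)^{p(x)-p_r}\le1+cr^\beta$. Splitting according to whether $|Dz|\le1$, $1<|Dz|\le\lambda_*$ or $|Dz|>\lambda_*$, we deduce from Lemma \ref{tail} that
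\begin{equation}\label{frz}
\int_{B_{3r/2}}\big||Dz|^{p(x)}-|Dz|^{p_r}\big|\dx\le cr^\beta\mathcal R.
\end{equation}

Let $\Phi(x):=x+\tau\phi_r(x)x$ with $\tau:=r^{\beta/2}$, and let $\zeta:=z\circ\Phi$. The diffeomorphism $\Phi$ preserves $H$ and is the identity outside $B_r$. Moreover $|D\zeta|\le2|Dz|\circ\Phi$, and $\dm(\zeta)\le cr^\beta$ on $B_{2r}$. We do not know that $\zeta$ has finite $p(x)$-energy, so we truncate it by Lemma \ref{trunc}, with $\rr'=r$, $\rr=3r/2$ and $\lambda=4\lambda_*$. Lemma \ref{tail} gives $E(\tilde\zeta,O)\le cr^\beta\mathcal R$. In $B_\rr\setminus O$ we have $|D\tilde\zeta|^{p(x)}\le(1+cr^\beta)|D\zeta|^{p_r}$. Lemma \ref{min} with $S=B_\rr$ and $\eps=r^\beta$, together with \eqref{G} and \eqref{frz}, now yields
\[
\int_{B_r}|Dz|^{p_r}\dx\le\int_{B_r}|D\zeta|^{p_r}\dx+cr^\beta\mathcal R.
\]
By \eqref{var} it follows that $\mathcal V_{p_r}(z,\phi_rx)\ge-cr^{\beta/2}\mathcal R$. We discard the last term in \eqref{rad} and use \eqref{frz} again, to find
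\[
r^{n-p_*+1}\Theta'(r)=\int\big((p_*-n)\phi_r+\psi_r\big)|Dz|^{p(x)}\dx\ge-cr^{\beta/2}\mathcal R.
\]
Hence $\Theta'(r)\ge-cr^{\beta/2-1}(1+\Theta(4r))$ for small $r$. If $R$ is small and $r<R$, integration gives
\[
\sup_{[r,R]}\Theta\le\Theta(R)+\tfrac12\Big(1+\sup_{[r,4R]}\Theta\Big).
\]
Therefore $\sup_{[r,4R]}\Theta\le1+2\sup_{[R,4R]}\Theta$ for every $r<R$.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}
It suffices to prove the assertions of Theorem \ref{t1} at good points. In case (A) we have $\theta(0,r)\le E(0,r)\to0$. So $u=z+g$ is $\nu$-H\"older continuous near the origin by Proposition \ref{eps}, and in particular $p<n$ on $\Sigma(u)$.

We may now assume (B) or (C). By Proposition \ref{dens}, Lemma \ref{comp} and a diagonal argument, every sequence $r_j\to0$ has a subsequence along which $z(r_j\,\cdot)\to z_\infty$ in $L^1_{loc}(\R^n)$ and the rescaled energy measures converge to $|Dz_\infty|^{p_*}\dx$. The limit minimizes the $p_*$-energy under compactly supported perturbations, among maps that vanish outside $H$ and take values in $\m-o$.

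\subsubsection*{Step 1: Boundary points.}
Let $0\in\partial\Omega$, and choose $r_j$ with $\Theta(r_j)\to\Theta^*:=\limsup_{r\to0}\Theta(r)$. Then
\[
\Theta_\infty(R):=R^{p_*-n}\int\phi_R|Dz_\infty|^{p_*}\dx=\lim_{j\to\infty}\Theta(Rr_j)\le\Theta^*=\Theta_\infty(1).
\]
Radial variations preserve $H$, so $\mathcal V_{p_*}(z_\infty,\phi_Rx)=0$. By \eqref{rad} this reads
\[
R^{n-p_*+1}\Theta_\infty'(R)=p_*\int\psi_R|Dz_\infty|^{p_*-2}\Big|\frac{\partial z_\infty}{\partial|x|}\Big|^2\dx\ge0.
\]
Hence $\Theta_\infty\equiv\Theta^*$ on $[1,\infty)$, and the radial derivative of $z_\infty$ vanishes for $|x|>\frac12$.

Let $R\ge1$ and $X:=-\phi_Re_n$. For small $\tau>0$ the map $z_\infty\circ({\rm id}+\tau X)$ still vanishes outside $H$, so it is a competitor. The radial derivative of $z_\infty$ vanishes where $D\phi_R\ne0$, and therefore
\[
0\le\mathcal V_{p_*}(z_\infty,X)=-\int_H\psi_R\frac{x^n}{|x|^2}|Dz_\infty|^{p_*}\dx.
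\]
Thus $Dz_\infty=0$ for $|x|>\frac12$. As $p_*<n$, it follows that $\Theta^*=\lim_{R\to\infty}\Theta_\infty(R)=0$. By Proposition \ref{eps}, $u$ is $\nu$-H\"older continuous near the origin.

\subsubsection*{Step 2: Interior regular points.}
If $0\in\Omega\setminus\Sigma(u)$, then every limit $z_\infty$ is constant. Hence $\theta(0,r)\to0$, and Proposition \ref{eps} applies again.

\subsubsection*{Step 3: Hausdorff dimension of the singular set.}
Let $S$ be the set of good points of $\Sigma(u)$ at which $p\ge m$. By Step 1, $S\subset\Omega$. Suppose that $\mathcal H^\sigma(S)>0$ for some $\sigma>n-m-1$. At $\mathcal H^\sigma$-almost every point of $S$, the upper density of $S$ with respect to the content $\mathcal H^\sigma_\infty$ is positive \cite[2.10.19]{fe}. We take such a point as the origin and choose $r_j\to0$ so that the sets $S_j:=r_j^{-1}S\cap\bar B_1$ satisfy $\inf_j\mathcal H^\sigma_\infty(S_j)>0$.

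The singular set $S_\infty$ of the corresponding limit $z_\infty$ has dimension at most $n-[p_*]-1<\sigma$. If $x\notin S_\infty$, then $\rr^{p_*-n}\int_{B_\rr(x)}|Dz_\infty|^{p_*}<\eps_0$ for some $\rr>0$. Hence $\theta(r_jx,r_j\rr)\le\eps_0$ for large $j$, and then $S_j$ misses $B_{\rr/8}(x)$ by Proposition \ref{eps}. By compactness, every open neighborhood of $S_\infty\cap\bar B_1$ contains $S_j$ for large $j$. This forces $\mathcal H^\sigma_\infty(S_j)\to0$, a contradiction. Theorem \ref{t1} follows, and so does Theorem \ref{t2} on taking $m=[\gamma_1]$ when $\gamma_1<n$.\qed

\section{Singularities at integer exponents}\label{ex}
In this section we write $x=(\xi,x')$, where $\xi=(t,y)\in\R\times\R^{n-m}$ and $x'\in\R^{m-1}$. Let $f\in C^3(\R^{m-1},\m)$ equal a constant $o$ outside the unit ball and represent a non-trivial class $[f]\in\pi_{m-1}(\m,o)$. We set
\[
\Omega:=B_{10},\qquad g(x):=f(x'),\qquad U:=\{2<t<3,\ |y|<5\},
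\]
and extend all competitors by $g$ outside $\Omega$. We study minimizers of
\begin{equation}\label{scaled}
\int_\Omega R^{-p(x)}|Du|^{p(x)}\dx
\end{equation}
for a small $R>0$; they exist by the direct method. After the dilation $x\mapsto Rx$ they are exactly the solutions of \eqref{cvp} on $B_{10R}$ with $k\equiv1$, exponent $p(\cdot/R)$ and datum $g(\cdot/R)$.

\subsection{A criterion for singularities}
We always have $p\ge m-\eta>m-1$. So if $u$ has finite energy, then for almost every $\xi$ the slice $u(\xi,\cdot)$ is continuous and equals $o$ for $|x'|\ge10$. It defines a class $[u](\xi)\in\pi_{m-1}(\m,o)$, which depends measurably on $\xi$ and equals $[f]$ for $|\xi|>10$. The next lemma is a standard invariance property, compare \cite{bn,su2,wh}.

\begin{lemma}\label{const}
Let $Y\subset\R^{n-m+1}$ be open and connected. Suppose that every point of $Y\times\R^{m-1}$ has a neighborhood in which $u$ is continuous or belongs to $W^{1,m}$. Then $[u]$ is almost everywhere constant on $Y$.
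\end{lemma}
\begin{proof}
Take a cube $Y'\Subset Y$. For almost every segment $I\subset Y'$ parallel to an axis, the restriction $v$ of $u$ to the $m$-dimensional strip $I\times\R^{m-1}$ is, near each point, continuous or in $W^{1,m}$. By Poincar\'e's inequality, its mollifications satisfy $\dist(v_\eps,\m)\to0$ locally uniformly. For almost every $\xi\in I$ we have $v_\eps(\xi,\cdot)\to u(\xi,\cdot)$ in $W^{1,m-\eta}$, and hence uniformly. So $\Pi(v_\eps)$ provides a homotopy between almost any two slices over $I$. Thus $[u]$ is almost everywhere constant on almost every such segment, hence on $Y'$, and hence on $Y$.
\end{proof}

\begin{lemma}\label{crit}
Let $p\colon\bar\Omega\to[m-\eta,m+\eta]$ be continuous, with $p=m+\eta$ when $\xi\in U$. Suppose that some competitor $w$ has finite energy and that $p\le m+\eta/2$ almost everywhere on $\Omega\cap\{Dw\ne0\}$. If $R$ is small, then every minimizer $u$ of \eqref{scaled} satisfies
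\[
\Sigma(u)\cap\overline{\{p<m\}}\cap(Y\times\R^{m-1})\neq\emptyset
\]
for every open connected set $Y$ that meets both $U$ and $\{|\xi|>10\}$.
\end{lemma}
\begin{proof}
By Lemma \ref{const}, $[u]$ is constant on $U$. Suppose that it is non-trivial. Then almost every slice over $U$ has oscillation at least $\delta_1$, and by Morrey's inequality the energy \eqref{scaled} of $u$ is at least $c^{-1}R^{-m-\eta}$. The energy of $w$ is at most $R^{-m-\eta/2}E(w,\Omega)$, which is smaller if $R$ is small. So $[u]$ is trivial on $U$, and therefore $[u]$ is not constant on $Y$. If the intersection in the statement were empty, this would contradict Lemma \ref{const}.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
We first describe the competitors and then choose the exponents.

\subsubsection*{Step 1: The competitors.}
Let $Z:=\{0\le t\le4,\ |y|\le6\}$. Fix a smooth function $\chi_1(\xi)\in[0,1]$, equal to $1$ on $U$ and supported in $\{\frac32<t<\frac72,\ |y|<6\}$.

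We shall choose a set $T\subset\{0\le t<1,\ |y|<2\}$ such that $W:=Z^c\cup T$ is open, and a locally Lipschitz map $\psi\colon W\to\R^{m-1}$ with $|D\psi|\le20$ and $\psi=0$ on $Z^c$. Note that $\chi_1=0$ on $W$. Put $h:=\min\{\dist(\cdot,W^c),1\}$ and
\[
w(\xi,x'):=f\Big(\frac{x'-\psi(\xi)}{h(\xi)}\Big)\ \text{ if }\xi\in W,\qquad w:=o\ \text{ otherwise.}
\]
Then $w=o$ outside the set $S:=\{\xi\in W,\ |x'-\psi(\xi)|<h(\xi)\}$, and $|Dw|\le c/h$ on $S$. The function $1/h$ is integrable on bounded parts of $S$. Cutting $w-o$ off where $h$ is small, we see that $w\in W^{1,1}_{loc}$. If the part of $S$ above $T$ lies in $\Omega$, then $w=g$ outside $\Omega$. Finally,
\begin{equation}\label{en}
E(w,\Omega)\le c\int_{W\cap\{|\xi|<10\}}h^{m-1-\bar p(\xi)}\,{\rm d}\xi,
\end{equation}
where $\bar p(\xi)\in[m-\eta,m+\eta]$ is any upper bound for $p$ on the slice of $S\cap\Omega$ above $\xi$.

\subsubsection*{Step 2: Proof of {\rm(i)}.}
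Let $\alpha\in(0,1]\cup\{2\}$ with $\alpha<n-m$. Fix $v\in\R^{m-1}$ with $|v|^2=99$, so that $x_0:=(1,0,v)\in\partial\Omega$. Take
\[
T:=\{0\le t<1,\ |y|<1-t\},\qquad\psi:=tv\ \text{ on }T.
\]
On $T$ we have $h=(1-t-|y|)/\sqrt2$. So a point of $S$ above $T$ has the form $tx_0+(1-t)b$ with $|b|<2$, and lies in $\Omega$.

Let $\chi_2(t)\in[0,1]$ be smooth, equal to $0$ for $t\le\frac72$ and to $1$ for $t\ge4$. Put $\mathfrak q(x):=|x-x_0|^2-200|y|^2$ and
\[
p:=m+\eta\Big(\chi_1-\chi_2+c_4(1-\chi_1-\chi_2)\,\mathfrak q\,|x-x_0|^{\alpha-2}\Big),
\]
where $c_4>0$ is so small that $c_4|\mathfrak q||x-x_0|^{\alpha-2}\le\frac12$ on $\bar\Omega$. This exponent is in $C^{0,\alpha}$ if $\alpha\le1$, and it is smooth if $\alpha=2$. It equals $m+\eta$ above $U$ and is at most $m+\eta/2$ above $W$.

We check that the integral in \eqref{en} is finite. We have $p<m$ at all points $(\xi,\psi(\xi))\ne x_0$ with $\xi\in\partial W$. Indeed, $\chi_2=1$ on the face $t=4$, and $\mathfrak q<0$ at the other points. Since $\partial W$ is a Lipschitz hypersurface, the integral converges away from the vertex $(1,0)$ of $T$. On $T$ write $\sigma:=1-t$. At the points of $S$ where $h\le\sigma/20$ we have $\sigma^2\le|x-x_0|^2\le102\sigma^2$ and $\mathfrak q\le-60\sigma^2$, hence $p\le m-c^{-1}\sigma^\alpha$. Thus $T$ contributes at most
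\[
c\int_0^1\sigma^{n-m-1}\Big(\int_0^\sigma h^{-1+c^{-1}\sigma^\alpha}\,{\rm d}h+\sigma^{-\eta}\Big){\rm d}\sigma\le c\int_0^1\sigma^{n-m-1}(\sigma^{-\alpha}+\sigma^{-\eta})\,{\rm d}\sigma<\infty.
\]

Now apply Lemma \ref{crit} with $Y=\{t<3,\ |y|<\delta/15\}$. Above $Y$, the inequality $p<m$ implies $\mathfrak q<0$, and hence $|x-x_0|<\delta$. So $\Sigma(u)$ meets $\bar B_\delta(x_0)$ for every $\delta>0$. Since $\Sigma(u)$ is closed, $x_0\in\Sigma(u)$.

\subsubsection*{Step 3: Construction for {\rm(ii)}.}
Here $n-m\ge2$. Let $\Gamma$ be a compact, nowhere dense subset of positive measure of the unit sphere of $\R^{n-m}$, and set
\[
\mathcal K:=\left\{x\in\bar\Omega\colon\ t,|y|\in[\tfrac12,1],\ \ y/|y|\in\Gamma\right\}.
\]
Then $|\mathcal K|>0$ and $\mathcal H^{n-1}(\mathcal K\cap\partial\Omega)>0$. We shall show that $\mathcal K\subset\Sigma(u)$.

Choose points $x_j=(t_j,y_j,x_j')\in\Omega$, $j\ge1$, with $t_j,|y_j|\in[\frac12,1]$, whose set of accumulation points is $\mathcal K$. We can arrange that the directions $\omega_j:=y_j/|y_j|$ are distinct and lie outside $\Gamma$. Then $d_j:=\inf_{i\ne j}|\omega_i-\omega_j|>0$. Put $\eps_j:=4^{-j}$ and $b_j:=y_j/(t_j+\eps_j)$, so that $\frac25\le|b_j|\le2$, and define the tubes
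\[
T_j(\rr):=\{t>-\eps_j/2,\ |y-(t+\eps_j)b_j|<\rr\}.
\]
Choose $0<\rr_j\le10^{-3}\eps_jd_j$ so that the $4\rr_j$-neighborhood of the segment from $(0,\eps_jb_j,0)$ to $x_j$ lies in $\Omega$. On $T_j(4\rr_j)$ we have $|y/|y|-\omega_j|<d_j/4$, so these tubes are pairwise disjoint. In Step 1 we take
\[
T:=\bigcup_jD_j,\qquad D_j:=T_j(2\rr_j)\cap\{0\le t<t_j\},\qquad\psi:=t\,x_j'/t_j\ \text{ on }D_j.
\]
Since $h\le2\rr_j$ on $D_j$, the part of $S$ above $T$ lies in $\Omega$.

Let $Y_0:=\{|y|<-3t\}$ and $Y_j:=T_j(\rr_j)\cap\{t<\frac{11}5\}$. For each $j\ge1$ the set $Y_0\cup Y_j$ is open and connected, and it meets both $U$ and $\{|\xi|>10\}$. Let $F$ be the closure of
\[
(Y_0\times\R^{m-1})\cup\bigcup_{j\ge1}\big((Y_j\times\R^{m-1})\setminus B_{5\rr_j}(x_j)\big),
\]
and define
\[
p:=m+\eta\chi_1-\eta(1-\chi_1)\min\{\dist(\cdot,F),1\}^\alpha\in C^{0,\alpha}(\bar\Omega).
\]
Then $p\ge m$ on $F$, $p=m+\eta$ above $U$, and $p\le m$ above $W$. Suppose that $w$ has finite energy. Lemma \ref{crit} with $Y=Y_0\cup Y_j$ then shows that $\Sigma(u)$ meets $\bar B_{5\rr_j}(x_j)$ for every $j$. Since $\Sigma(u)$ is closed, it contains $\mathcal K$.

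\subsubsection*{Step 4: Finiteness of the energy.}
It remains to estimate the integral in \eqref{en}. We divide $W$ into three parts.

First let $\xi\in D_j$ and $h(\xi)\le\rr_j/10$. Then $\xi$ is within $\rr_j/10$ of the lateral boundary of $D_j$ or of its face $t=t_j$. In the first case $\dist(\xi,Y_j)\ge\rr_j/5$. In the second case the slice of $S$ above $\xi$ lies in $B_{4\rr_j}(x_j)$. In both cases $\dist(\xi,Y_i)\ge\rr_j/2$ for all $i\ge0$ with $i\ne j$. So we may take $\bar p(\xi)=m-c^{-1}\rr_j^\alpha$. Moreover, $|D_j\cap\{h<\sigma\}|\le c\rr_j^{n-m-1}\sigma$ for all $\sigma>0$. Hence $D_j$ contributes at most $c\rr_j^{n-m-1-\alpha}$. This is summable because $\alpha<n-m-1$.

Next let $-1<t<0$ and $|y|<1$, where $h\ge|t|$. If $|y-\eps_jb_j|\le\frac32\rr_j$, then also $h\ge c^{-1}\rr_j$. These points contribute at most $c\rr_j^{n-m}\log(1/\rr_j)$, which is summable. For the remaining $y$ put $\sigma(y):=\inf_j|y-\eps_jb_j|\le|y|$. The point $(0,y)$ is at distance at least $\sigma(y)/9$ from every $Y_i$, $i\ge0$. So we may take $\bar p=m-c^{-1}\sigma(y)^\alpha$ for $|t|\le\sigma(y)/18$, and the integral in $t$ is at most $c\sigma(y)^{-\alpha}$. Each shell $\{|y|\approx4^{-i}\}$ contains a bounded number of the points $\eps_jb_j$, and therefore
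\[
\int_{\{|y|<1\}}\sigma(y)^{-\alpha}\,{\rm d}y\le c\sum_{i\ge0}4^{-i(n-m-\alpha)}<\infty.
\]

Finally, on the rest of $W$ we have $h\ge\min\{\dist(\cdot,Z),1\}$. The set $\partial Z\setminus\{t=0,\ |y|<1\}$ is at positive distance from $\bigcup_{i\ge0}Y_i$. Near it we may therefore take $\bar p=m-c^{-1}$, and the integral converges. This completes the proof of Theorem \ref{t3}.\qed

\begin{thebibliography}{99}
\bibitem{af1} E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 86, 125--145, (1984).
\bibitem{af2} E. Acerbi, N. Fusco, Regularity for minimizers of non-quadratic functionals: the case $1<p<2$. \emph{J. Math. Anal. Appl.} 140, 115--135, (1989).
\bibitem{am} E. Acerbi, G. Mingione, Regularity results for a class of functionals with non-standard growth. \emph{Arch. Ration. Mech. Anal.} 156, 121--140, (2001).
\bibitem{adp} C. A. Antonini, F. De Filippis, C. Pacchiano Camacho, On the Lavrentiev gap for manifold-valued maps. arXiv:2512.18447.
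\bibitem{bds} A. Balci, L. Diening, M. Surnachev, Scalar minimizers with maximal singular sets and lack of Meyers property. arXiv:2312.15772.
\bibitem{be} F. Bethuel, The approximation problem for Sobolev maps between two manifolds. \emph{Acta Math.} 167, 153--206, (1991).
\bibitem{bcl} H. Brezis, J.-M. Coron, E. H. Lieb, Harmonic maps with defects. \emph{Comm. Math. Phys.} 107, 649--705, (1986).
\bibitem{bn} H. Brezis, L. Nirenberg, Degree theory and BMO, Part I. \emph{Selecta Math.} 1, 197--263, (1995).
\bibitem{cdk} I. Chlebicka, C. De Filippis, L. Koch, Boundary regularity for manifold constrained $p(x)$-harmonic maps. arXiv:2001.06243, (2020).
\bibitem{cm} A. Coscia, G. Mingione, H\"older continuity of the gradient of $p(x)$-harmonic mappings. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 328, 363--368, (1999).
\bibitem{df} C. De Filippis, Partial regularity for manifold constrained $p(x)$-harmonic maps. \emph{Calc. Var. Partial Differential Equations} 58:47, (2019).
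\bibitem{dnp} F. De Filippis, A. Nastasi, C. Pacchiano Camacho, Partial regularity for double phase obstacle problems. arXiv:2508.10690.
\bibitem{fe} H. Federer, \emph{Geometric Measure Theory}. Springer, (1969).
\bibitem{ff} H. Federer, W. H. Fleming, Normal and integral currents. \emph{Ann. of Math.} 72, 458--520, (1960).
\bibitem{fmm} I. Fonseca, J. Mal\'y, G. Mingione, Scalar minimizers with fractal singular sets. \emph{Arch. Ration. Mech. Anal.} 172, 295--307, (2004).
\bibitem{fu} M. Fuchs, $p$-harmonic obstacle problems, III. \emph{Ann. Mat. Pura Appl.} 156, 159--180, (1990).
\bibitem{gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}. World Scientific, (2003).
\bibitem{ha} P. Haj{\l}asz, Approximation of Sobolev mappings. \emph{Nonlinear Anal.} 22, 1579--1591, (1994).
\bibitem{hal} F. Hang, F.-H. Lin, Topology of Sobolev mappings, II. \emph{Acta Math.} 191, 55--107, (2003).
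\bibitem{hkl} R. Hardt, D. Kinderlehrer, F.-H. Lin, Stable defects of minimizers of constrained variational principles. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5, 297--322, (1988).
\bibitem{hl} R. Hardt, F.-H. Lin, Mappings minimizing the $L^p$ norm of the gradient. \emph{Comm. Pure Appl. Math.} 40, 555--588, (1987).
\bibitem{lu} S. Luckhaus, Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold. \emph{Indiana Univ. Math. J.} 37, 349--367, (1988).
\bibitem{rt} M. A. Ragusa, A. Tachikawa, Boundary regularity of minimizers of $p(x)$-energy functionals. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33, 451--476, (2016).
\bibitem{su1} R. Schoen, K. Uhlenbeck, A regularity theory for harmonic maps. \emph{J. Differential Geom.} 17, 307--335, (1982).
\bibitem{su2} R. Schoen, K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.} 18, 253--268, (1983).
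\bibitem{ta} A. Tachikawa, On the singular set of minimizers of $p(x)$-energies. \emph{Calc. Var. Partial Differential Equations} 50, 145--169, (2014).
\bibitem{uh} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems. \emph{Acta Math.} 138, 219--240, (1977).
\bibitem{wh} B. White, Homotopy classes in Sobolev spaces and the existence of energy minimizing maps. \emph{Acta Math.} 160, 1--17, (1988).
\bibitem{zh} V. V. Zhikov, On Lavrentiev's phenomenon. \emph{Russian J. Math. Phys.} 3, 249--269, (1995).
\end{thebibliography}
\end{document}
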